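# A short proof of the Clapp–Muñoz–Musso theorem on singular limits for $\Delta^2u=\rho^4ke^u$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clapp, Muñoz and Musso proved that the Navier problem for $\Delta^2u=\rho^4ke^u$, on a domain of $\mathbb R^4$ with nontrivial cohomology, has solutions blowing up at any prescribed number of points. We give a short self-contained proof. The linearized integral equation is inverted directly with spherical harmonics. The gradient of the reduced function comes from one exact identity. A critical point is found with a complete flow and a map to a sphere.

## 1. Introduction

Let $\Omega\subset\mathbb R^4$ be a smooth bounded domain, and consider

$$\Delta^2u=\rho^4k(x)e^u\ \text{ in }\Omega,\qquad u=\Delta u=0\ \text{ on }\partial\Omega. \tag{1}$$

**Theorem 1.** *Let $k\in C^1(\overline\Omega)$ with $\inf_\Omega k>0$. Suppose that $H^d(\Omega;\mathbb K)\ne0$ for some $d\ge1$ and some field $\mathbb K$. Fix $m\geq 1$. For every sufficiently small $\rho>0$ there are a positive solution $u_\rho$ of (1) and points $\xi^\rho_1,\dots,\xi^\rho_m\in\Omega$, uniformly separated from each other and from $\partial\Omega$, such that, as $\rho\to0$,*

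$$\rho^4\int_\Omega ke^{u_\rho}\to64\pi^2m,\qquad u_\rho(x)=-4\sum_{j=1}^m\log\big(\rho^2+|x-\xi_j^\rho|^2\big)+O(1)\ \text{ uniformly in }\Omega. \tag{2}$$

*In particular, for every $\delta>0$, $u_\rho$ stays bounded outside $\bigcup_jB(\xi_j^\rho,\delta)$, and its supremum on each of these balls tends to $+\infty$.*

**Previous work.** For $k\in C^2(\overline\Omega)$ this is the main theorem of Clapp, Muñoz and Musso [7]. Earlier, Baraket, Dammak, Ouni and Pacard [1] constructed solutions concentrating at nondegenerate critical points of the function $F$ defined below. The planar analogue is due to del Pino, Kowalczyk and Musso [8]; see also Esposito, Grossi and Pistoia [9]. Morlando [12] extended the reduction of [7] to polyharmonic operators and Dirichlet conditions, again with weighted norms and an energy expansion. The proof in [7] is the simplest earlier proof of Theorem 1 that I know.

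**What is new.** The contribution is the proof; that $k\in C^1$ suffices is a by-product. We keep the bubble ansatz and the idea of a finite-dimensional reduction, and replace the three laborious parts of [7].

1. *Linear theory.* The proof in [7] uses two weighted norms, a blow-up argument, a quoted classification of a kernel, and a test function built on four regions. All of this is replaced by one direct estimate in the supremum norm (Lemma 3).
2. *The reduced function.* We do not expand the energy, and we do not estimate derivatives of the correction with respect to the points. The single identity (14) shows both that critical points give solutions and that the reduced gradient converges.
3. *Topology.* We need neither a deformation lemma on manifolds with corners nor the cohomology of the collision set. A complete flow and a map $\overline\Omega\to S^n$ suffice (Section 3.3).

**Borrowed ideas.** The dilation argument in Lemma 2 comes from [7, 8]. Compactness for vortex Hamiltonians on the whole configuration space is studied in [2, 11]. Our linking generalizes the use of angles around a hole in [8]. The spectrum of the logarithmic kernel on the sphere is classical [3, 5], and it is used for a boundary bubbling problem in [6]. Our reduced function is a version of the free energy in [4].

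No result from these papers is assumed. We use only standard linear elliptic theory, spherical harmonics and textbook topology, for which see [10]. Section 5, which is not needed for Theorem 1, also recovers the second theorem of [7].

## 2. Two propositions imply the theorem

Let $G(x,y)$ be $64\pi^2$ times the Green function of $\Delta^2$ with the boundary conditions in (1). That Green function is the kernel of the squared inverse of the Dirichlet Laplacian, so $G$ is symmetric and positive. Write

$$G(x,y)=-8\log|x-y|+H(x,y).$$

The function $H$ is smooth on $\overline\Omega\times\Omega$ and biharmonic in $x$. For $x\in\partial\Omega$ it satisfies $H=8\log|x-y|$ and $\Delta_xH=16|x-y|^{-2}$.

The maximum principle, applied twice, gives the following *comparison principle*: a biharmonic function $f$ with $f\ge0$ and $-\Delta f\ge0$ on $\partial\Omega$ is nonnegative. Hence, with $D=\operatorname{diam}\Omega$,

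$$H\le8\log D,\qquad 0\le G(x,y)\le8\log\frac D{|x-y|}. \tag{3}$$

For $0\le k\in C^1(\overline\Omega)$, let $\mathcal C$ be the set of $\xi\in\Omega^m$ whose entries are distinct and satisfy $k(\xi_j)>0$. On $\mathcal C$ put

$$F(\xi)=2\sum_j\log k(\xi_j)-8\sum_{i\ne j}\log|\xi_i-\xi_j|+\sum_{i,j}H(\xi_i,\xi_j). \tag{4}$$

Double sums are over ordered pairs. In the notation of [7], $F=-\varphi_m$.

**Proposition A.** *Under the hypotheses of Theorem 1, the set $\{|\nabla F|\le1\}\subset\mathcal C$ is compact. Moreover, every $\widetilde F\in C^1(\mathcal C)$ that equals $F$ outside a compact set has a critical point.*

**Proposition B.** *Let $0\le k\in C^1(\overline\Omega)$ and let $\mathcal O\Subset\mathcal C$ be open. For small $\rho$ there are functions $\Phi_\rho\in C^1(\mathcal O)$ with $\Phi_\rho\to F$ in $C^1_{\rm loc}(\mathcal O)$, such that any critical points $\xi^\rho$ of $\Phi_\rho$ yield positive solutions of (1) satisfying (2).*

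**Proof of Theorem 1.** Choose $\theta\in C_c^\infty(\mathcal C)$ equal to $1$ near $\{|\nabla F|\le1\}$, and choose $\mathcal O\supset\operatorname{supp}\theta$. By Proposition A, the function $\widetilde F=F+\theta(\Phi_\rho-F)$ has a critical point. For small $\rho$ we have $|\nabla\widetilde F-\nabla F|<1$ everywhere, so this point lies in $\{|\nabla F|\le1\}$. Near that set $\widetilde F=\Phi_\rho$, and Proposition B applies. ∎

## 3. Proof of Proposition A

### 3.1. The Green function near the boundary

Put $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $Q(x,y)=|x-y|^2+4d(x)d(y)$.

**Lemma 1.** *The function $H-4\log Q$ is bounded on $\Omega\times\Omega$ and tends to $0$ uniformly as $\min\{d(x),d(y)\}\to0$. Also, $|\nabla_xH(x,y)|\le C/d(x)$.*

*Proof.* Let $t=d(y)$ be small. Write $y=a+t\mathbf e$, where $a\in\partial\Omega$ and $\mathbf e$ is the inner unit normal at $a$, and put $\bar y=a-t\mathbf e$. For $x\in\overline\Omega$ we have $|x-\bar y|\ge t$, and hence $|x-a|\le2|x-\bar y|$. Furthermore,

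$$|x-\bar y|^2=|x-y|^2+4t\,(x-a)\cdot\mathbf e,\qquad d(x)=(x-a)\cdot\mathbf e+O(|x-a|^2).$$

Therefore $Q(x,y)=|x-\bar y|^2(1+O(t))$ on $\overline\Omega$.

On $\partial\Omega$ we have $Q=|x-y|^2$. So the biharmonic function $\psi(x)=H(x,y)-8\log|x-\bar y|$ satisfies

$$|\psi|\le Ct,\qquad|\Delta\psi|\le Ct\,|x-\bar y|^{-2}\qquad\text{on }\partial\Omega.$$

The function $\beta(x)=\log(3D/|x-\bar y|)\ge\log\frac32$ is biharmonic in $\Omega$, with $-\Delta\beta=2|x-\bar y|^{-2}$. By comparison,

$$|\psi|\le Ct\beta\le Ct\log(3D/t).$$

Thus $H-4\log Q\to0$ as $d(y)\to0$, uniformly in $x$. Symmetry and interior continuity give the first assertion.

Since $d$ is $1$-Lipschitz, $\max\{|x-y|,d(x)\}\le Q^{1/2}\le|x-y|+2d(x)$. Hence the oscillation of $H(\cdot,y)$ on $B(x,d(x)/2)$ is bounded independently of $x$ and $y$. The interior gradient estimate for biharmonic functions gives the second assertion. ∎

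### 3.2. A lower bound for the gradient

In the rest of this section $\inf k>0$. Let $r(\xi)$ be the least of the numbers $d(\xi_i)$ and $|\xi_i-\xi_j|$, $i\neq j$. The function $r$ is Lipschitz, and the sets $\{r\ge s\}$ with $s>0$ are compact in $\mathcal C$.

**Lemma 2.** $\displaystyle\liminf_{r(\xi)\to0}r(\xi)\,|\nabla F(\xi)|>0$.

*Proof.* Suppose that $r\to0$ and $r|\nabla F|\to0$ along a sequence, whose index we suppress. Relabel and pass to a subsequence so that $r=d(\xi_1)$ or $r=|\xi_1-\xi_2|$, and so that $d(\xi_1)/r$ and all the ratios $|\xi_j-\xi_1|/r$ have limits in $[0,\infty]$.

Let $J=\{j:|\xi_j-\xi_1|=O(r)\}$ and $N=|J|\geq 1$. For any points $a$ with $|a-\xi_1|=O(r)$,

$$S:=\sum_{i\in J}(\xi_i-a)\cdot\nabla_{\xi_i}F\to0.$$

This is the derivative of $F$ when the cluster $J$ is dilated about $a$. The first sum in (4) contributes $O(r)$. In the second, each pair inside $J$ contributes $-8$ and every other pair contributes $o(1)$. Thus

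$$S=-8N(N-1)+S_H+o(1),\qquad S_H=2\sum_{i\in J}\sum_{j=1}^m(\xi_i-a)\cdot\nabla_xH(\xi_i,\xi_j).$$

*Case 1: $d(\xi_1)/r\to\infty$.* Then $N\ge2$. Take $a=\xi_1$. Lemma 1 gives $S_H\to0$, so $S\to-8N(N-1)\ne0$, a contradiction.

*Case 2: $d(\xi_1)=O(r)$.* Let $a$ be the boundary point nearest to $\xi_1$. We may assume that the inner normal at $a$ tends to $\mathbf e$, and that $(\xi_i-a)/r\to z_i$ for $i\in J$. Then $z_i\cdot\mathbf e=\lim d(\xi_i)/r\ge1$. Put

$$H_0(z,z')=4\log\big(|z-z'|^2+4(z\cdot\mathbf e)(z'\cdot\mathbf e)\big).$$

By Lemma 1, locally uniformly in the half-space $\{z\cdot\mathbf e>0\}$,

$$\begin{aligned}H(a+rz,\xi_j)-8\log r&\to H_0(z,z_j)&&(j\in J),\\ H(a+rz,\xi_j)-8\log|\xi_j-a|&\to0&&(j\notin J).\end{aligned}$$

These functions of $z$ are biharmonic, so their gradients converge too. Since $H_0$ is symmetric and $H_0(\lambda z,\lambda z')=H_0(z,z')+8\log\lambda$, we get

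$$S_H\to\frac{d}{d\lambda}\Big|_{\lambda=1}\sum_{i,j\in J}H_0(\lambda z_i,\lambda z_j)=8N^2.$$

Hence $S\to8N\ne0$, again a contradiction. ∎

In particular, $\{|\nabla F|\le1\}$ is compact.

### 3.3. The critical point

**A map to a sphere.** The set $\overline\Omega$ is a compact connected $4$-manifold with nonempty boundary. So it has, like $\Omega$, the homotopy type of a finite complex of dimension at most $3$. By hypothesis and universal coefficients, $H^n(\overline\Omega;\mathbb Z)\ne0$ for some $n\in\{1,2,3\}$. This group is finitely generated, so it contains a class that is not divisible by some prime. That class stays nonzero over the corresponding prime field $\mathbb F$.

Represent the class by a map to the Eilenberg–MacLane space $K(\mathbb Z,n)$. For $n=1,2,3$ this space can be taken to be $S^1$, $\mathbb{CP}^\infty$, and $S^3$ with cells of dimension at least $5$ attached. In each case its $3$-skeleton is $S^n$. Cellular approximation therefore gives a map

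$$f:\overline\Omega\to S^n$$

that is nonzero on $H^n(\,\cdot\,;\mathbb F)$.

The Mayer–Vietoris sequence of $\mathbb R^4=\overline\Omega\cup(\mathbb R^4\setminus\Omega)$ shows that $H^n(\overline\Omega;\mathbb F)\to H^n(\partial\Omega;\mathbb F)$ is injective. By the Künneth formula, the product map $f^{\times m}:(\partial\Omega)^m\to(S^n)^m$ is then nonzero on $H^{mn}(\,\cdot\,;\mathbb F)$. This group vanishes for the complement of a point in $(S^n)^m$. Consequently,

$$\text{every map }(\partial\Omega)^m\to(S^n)^m\text{ homotopic to }f^{\times m}\text{ is onto.} \tag{5}$$

**Linking.** Fix distinct points $q_1,\dots,q_m\in S^n$, and let

$$Z=\{\xi\in\mathcal C:f(\xi_j)=q_j\text{ for all }j\}.$$

The compact sets $f^{-1}(q_j)$ are disjoint, hence at positive distance from each other. By (3), $F$ is bounded above on $Z$, and therefore so is $\widetilde F$.

Let $\mathbf e(y)$ be the inner unit normal and fix a small $\tau>0$. Define

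$$\gamma:(\partial\Omega)^m\to\mathcal C,\qquad\gamma(y)_j=y_j+j\tau\,\mathbf e(y_j).$$

The entries are distinct because they have different distances to $\partial\Omega$. As a map to $\overline\Omega^m$, $\gamma$ is homotopic to the inclusion.

Suppose that $\widetilde F$ has no critical point. By Lemma 2 and compactness, $r|\nabla\widetilde F|\ge c>0$ on all of $\mathcal C$. At each point, the vector $X=2\nabla\widetilde F/|\nabla\widetilde F|^2$ satisfies

$$X\cdot\nabla\widetilde F>1,\qquad|X|<3r/c.$$

These conditions are open and convex, so a partition of unity gives a smooth vector field satisfying them. Along its trajectories $\log r$ changes at a bounded rate. Hence its flow $\sigma_t$ exists on $\mathcal C$ for all time, and

$$\widetilde F\circ\sigma_t\circ\gamma\ge t+\min(\widetilde F\circ\gamma)\qquad(t\ge0).$$

By (5), $f^{\times m}\circ\sigma_t\circ\gamma$ is onto, so the image of $\sigma_t\circ\gamma$ meets $Z$ for every $t$. This contradicts the upper bound on $Z$. Proposition A is proved. ∎

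## 4. Proof of Proposition B

Define $\varepsilon$ by $\rho^4=384\varepsilon^4$, and put $\Lambda=|\log\varepsilon|$. Write $Gf=\int_\Omega G(\cdot,y)f(y)\,dy$. Problem (1) becomes

$$u=G\Big(\frac6{\pi^2}\varepsilon^4ke^u\Big).$$

All estimates below are uniform in $\xi\in\mathcal O$. Fix $r_0>0$ so small that the balls $B(\xi_j,2r_0)$ are disjoint, lie in $\Omega$, and $k$ has a uniform positive lower bound on them. Put $B_j=B(\xi_j,r_0)$. We extend functions on $\overline\Omega$, and the kernel $G$, by zero.

### 4.1. The ansatz

Set

$$\mu_j^4=\varepsilon^4k(\xi_j)\exp\Big(H(\xi_j,\xi_j)+\sum_{i\ne j}G(\xi_j,\xi_i)\Big),$$

$$w_j(x)=\frac6{\pi^2}\frac{\mu_j^4}{(\mu_j^2+|x-\xi_j|^2)^4},\qquad U_j(x)=-4\log(\mu_j^2+|x-\xi_j|^2)+H(x,\xi_j),$$

$$w=\sum_jw_j,\qquad U=\sum_jU_j,\qquad W=\frac6{\pi^2}\varepsilon^4ke^U.$$

Then $\mu_j\asymp\varepsilon$, each $w_j$ is a probability density on $\mathbb R^4$, and $\Delta^2U_j=64\pi^2w_j$. The mass of $w_j$ outside $B_j$ is $O(\varepsilon^4)$, and $\int|x-\xi_j|^2w_j=O(\varepsilon^2)$. Let $\|\cdot\|_j$ be the norm of $L^2(\mathbb R^4,w_j\,dx)$.

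Outside $B_j$ we have $U_j=G(\cdot,\xi_j)+O(\varepsilon^2)$ in $C^2$. This has two consequences. First, the biharmonic function $U_j-Gw_j$ and its Laplacian are $O(\varepsilon^2)$ on $\partial\Omega$. By the maximum principle,

$$\|U-Gw\|_\infty\le C\varepsilon^2. \tag{6}$$

Second, the choice of $\mu_j$ gives

$$W=w_j\big(1+O(\varepsilon+|x-\xi_j|)\big)\ \text{ on }B_j,\qquad W=O(\varepsilon^4)\ \text{ outside }\textstyle\bigcup_jB_j. \tag{7}$$

Since $w_i\asymp\varepsilon^4$ on $\Omega\setminus B_i$, we can write $W=(1+E)w$ on $\overline\Omega$, with $|E|\le C(\varepsilon+|x-\xi_j|)$ for every $j$. Thus $\|E\|_j\le C\varepsilon$.

We also have

$$\sup_x\|G(x,\cdot)\|_{L^4(w_j)}\le C\Lambda,\qquad\text{and hence}\qquad\|G(w_jf)\|_\infty\le C\Lambda\|f\|_j. \tag{8}$$

Indeed, (3) gives $G\le C\Lambda$ where $|x-y|\ge\varepsilon$. On the remaining ball, integrate (3) using $w_j\le C\varepsilon^{-4}$.

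Fix a nonzero radial function $0\le\zeta\in C_c^\infty(B(0,1))$, and define the $\mathbb R^4$-valued functions

$$Y_j(x)=\zeta\Big(\frac{x-\xi_j}\varepsilon\Big)\frac{x-\xi_j}\varepsilon.$$

We work in $\mathcal X=C(\overline\Omega)\times(\mathbb R^4)^m$, with norm $\|(\phi,b)\|=\|\phi\|_\infty+|b|$. We shall find a zero of the map $\mathcal N:\mathcal X\to\mathcal X$ given by

$$\mathcal N(\phi,b)=\Big(U+\phi-G(We^\phi)-\sum_ib_i\cdot Y_i,\ \ \Big(\int Y_jWe^\phi\Big)_{j}\Big).$$

Its approximate derivative is

$$L(\phi,b)=\Big(\phi-G(w\phi)-\sum_ib_i\cdot Y_i,\ \ \Big(\int Y_jw_j\phi\Big)_{j}\Big).$$

### 4.2. The linear estimate

Give $S^4\subset\mathbb R^5$ its uniform probability measure $dq$, and let

$$K\phi(p)=-8\int_{S^4}\log|p-q|\,\phi(q)\,dq.$$

This is a bounded self-adjoint operator on $L^2(S^4)$, and it maps constants to constants. A direct calculation gives

$$-\Delta_{S^4}(-8\log|p-q|)=16|p-q|^{-2}-12,\qquad(2-\Delta_{S^4})|p-q|^{-2}=4\pi^2\delta_q.$$

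Here $\delta_q$ refers to surface measure, whose total mass is $8\pi^2/3$. Hence $(2-\Delta_{S^4})(-\Delta_{S^4})K\phi=24(\phi-\int\phi\,dq)$. So $K$ acts on spherical harmonics of degree $l\ge1$ as multiplication by

$$\frac{24}{l(l+1)(l+2)(l+3)}. \tag{9}$$

This equals $1$ on the coordinate functions $p_1,\dots,p_5$, and is at most $1/5$ for $l\ge2$.

**Lemma 3.** *For small $\varepsilon$, the operator $L$ is invertible on $\mathcal X$, and $\|L^{-1}\|\le C\Lambda^2$.*

*Proof.* Put $\eta=\|L(\phi,b)\|+\varepsilon\Lambda\|(\phi,b)\|$. It suffices to prove

$$|b_j|+\|\phi\|_j\le C\Lambda\eta\qquad\text{for every }j. \tag{10}$$

Indeed, the first component of $L$ and (8) then give $\|(\phi,b)\|\le C\Lambda^2\eta$. Since $\varepsilon\Lambda^3\to0$, this yields $\|(\phi,b)\|\le C\Lambda^2\|L(\phi,b)\|$. As $L$ is a compact perturbation of the identity, it is then invertible.

*Step 1: freeze the regular part of the kernel.* Put

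$$\Gamma_{jj}(x,y)=-8\log|x-y|+H(\xi_j,\xi_j),\qquad\Gamma_{ji}=G(\xi_j,\xi_i)\quad(i\ne j).$$

With respect to the probability measure $w_j(x)w_i(y)\,dx\,dy$ on $\mathbb R^4\times\mathbb R^4$,

$$\|G-\Gamma_{ji}\|_{L^2}\le C\varepsilon\Lambda. \tag{11}$$

To see this, note that on $B_j\times B_i$ the difference is $O(|x-\xi_j|+|y-\xi_i|)$. The complement has measure $O(\varepsilon^4)$. Both kernels have $L^4$ norm $O(\Lambda)$, by (8) and by scaling. Hölder's inequality now gives (11).

*Step 2: pass to the sphere.* Fix $j$ and use the stereographic coordinates

$$p=\Big(\frac{2z}{1+|z|^2},\frac{|z|^2-1}{|z|^2+1}\Big),\qquad z=\frac{x-\xi_j}{\mu_j}.$$

They identify $L^2(w_j\,dx)$ with $L^2(S^4)$, whose inner product we write as $\langle\cdot,\cdot\rangle$. If $y$ corresponds to $q$, then $|x-y|^2=\mu_j^2|p-q|^2/((1-p_5)(1-q_5))$. Thus

$$-8\log|x-y|=-8\log|p-q|+\ell(p)+\ell(q)-8\log\mu_j,\qquad\ell(p)=4\log(1-p_5).$$

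Let $M_i=\int\phi w_i$. By (11), and because $\|Y_i\|_j=O(\varepsilon^4)$ for $i\ne j$, the first component of $L$ gives

$$(I-K)\phi=M_j\ell+b_j\cdot Y_j+c+g,\qquad\|g\|_j\le C\eta. \tag{12}$$

Here $c$ is the constant

$$c=\langle\ell,\phi\rangle+\big(H(\xi_j,\xi_j)-8\log\mu_j\big)M_j+\sum_{i\ne j}G(\xi_j,\xi_i)M_i.$$

*Step 3: three pairings.* The functions $1,p_5,\ell$ are even in $z$, while $p'=(p_1,\dots,p_4)$ and $Y_j$ are odd. The number $\langle\ell,p_5\rangle$ is a negative absolute constant, since $p_5\log(1-p_5)<0$ for $p_5\neq0$. By radial symmetry,

$$\int p'\otimes Y_j\,w_j=\kappa_jI_4.$$

Here $\kappa_j$ is a positive continuous function of $\mu_j/\varepsilon$, so $\kappa_j\asymp1$. By (9), the left side of (12) is orthogonal to $p_1,\dots,p_5$.

- Pairing (12) with $p_5$ gives $M_j=O(\eta)$. This holds for every $j$.
- Pairing with $p'$ gives $b_j=O(\eta)$.
- Pairing with $1$, for which the left side gives a fixed multiple of $M_j$, yields $c=O(\eta)$. Hence $\langle\ell,\phi\rangle=O(\Lambda\eta)$.

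The right side of (12) is therefore $O(\eta)$ in $L^2(S^4)$. Write

$$\phi=M_j+s'\cdot p'+s_5p_5+\phi^\perp,$$

where $\phi^\perp$ contains the harmonics of degree at least $2$. By (9), $\|\phi^\perp\|_j=O(\eta)$. The second component of $L$ gives $|\langle\phi,Y_j\rangle|\le\eta$, so $s'=O(\eta)$. Finally, $\langle\ell,\phi\rangle=O(\Lambda\eta)$ and $\langle\ell,p_5\rangle\ne0$ give $s_5=O(\Lambda\eta)$. This proves (10). ∎

### 4.3. The nonlinear problem

By (6), (7), (8), the bound $\|E\|_j\le C\varepsilon$ and the identity $\int Y_jw_j=0$,

$$\|\mathcal N(0)\|\le C\varepsilon\Lambda.$$

Suppose $\|(\phi,b)\|\le\sqrt\varepsilon$. Then $\|(1+E)e^\phi-1\|_j\le C\sqrt\varepsilon$, and $We^\phi=w_j(1+O(\sqrt\varepsilon))$ on $\operatorname{supp}Y_j$. So (8) gives

$$\|\mathcal N'(\phi,b)-L\|\le C\Lambda\sqrt\varepsilon.$$

By Lemma 3, the map $I-L^{-1}\mathcal N$ has Lipschitz constant $O(\Lambda^3\sqrt\varepsilon)$ on this ball, and it moves the origin by $O(\Lambda^3\varepsilon)$. It is therefore a contraction of the ball. Thus $\mathcal N$ has a unique zero $(\phi,b)$ there. This zero has norm $O(\Lambda^3\varepsilon)$, and $\mathcal N'$ is invertible at it.

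For fixed $\varepsilon$, the map $\mathcal N$ is $C^1$ in $(\xi,\phi,b)$. By the implicit function theorem, the zero is a $C^1$ function of $\xi$. We will need no bound on its derivative.

Put $v=U+\phi$ and $\nu=We^\phi=\frac6{\pi^2}\varepsilon^4ke^v$. Then

$$v-G\nu=\sum_ib_i\cdot Y_i,\qquad\int Y_j\nu=0\quad\text{for all }j. \tag{13}$$

By elliptic regularity, $v$ and $\nu$ belong to $C^1(\overline\Omega)$, and then $G\nu\in C^4(\overline\Omega)$. By (7),

$$\int_{B_j}\nu\to1,\qquad\int_{B_j}|x-\xi_j|\,\nu\to0,\qquad\nu=O(\varepsilon^4)\ \text{ outside }\textstyle\bigcup_jB_j.$$

So $v$ satisfies (2), with $\xi^\rho=\xi$. If $b=0$, then $v=G\nu$ is a positive classical solution of (1).

### 4.4. The reduced function

Define

$$\Phi_\rho(\xi)=\int_\Omega\nu\,(G\nu-2v+2).$$

Let a dot denote the derivative with respect to one coordinate of $\xi$. Using the symmetry of $G$, the identity $\dot\nu=\nu\dot v$, and both parts of (13), we find

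$$\dot\Phi_\rho=2\int(G\nu-v)\dot\nu=-2\sum_ib_i\cdot\int Y_i\dot\nu=2\sum_ib_i\cdot\int\dot Y_i\,\nu.$$

Since $Y_i$ depends only on $x-\xi_i$, this says

$$\nabla_{\xi_j}\Phi_\rho=-2\int_{B_j}\nu\,\nabla_x(b_j\cdot Y_j)\,dx. \tag{14}$$

We evaluate (14) in two ways.

**Critical points give solutions.** On $\operatorname{supp}Y_j$ we have $\nu=w_j(1+o(1))$ and $|\nabla Y_j|\le C/\varepsilon$. Also $\nabla w_j=-4\mu_j^{-1}p'w_j$. Replacing $\nu$ by $w_j$ in (14) and integrating by parts gives

$$\nabla_{\xi_j}\Phi_\rho=-\frac8{\mu_j}\big(\kappa_jI_4+o(1)\big)b_j.$$

Hence, for small $\varepsilon$, $\nabla\Phi_\rho(\xi)=0$ implies $b=0$.

**The gradient converges.** On $B_j$ we have $b_j\cdot Y_j=v-G\nu$ and $\nu\nabla v=\nabla\nu-\nu\nabla\log k$. So (14) becomes

$$\frac12\nabla_{\xi_j}\Phi_\rho=\int_{B_j}\nu\,\nabla\log k+\int_{B_j}\int_\Omega\nabla_xG(x,y)\,\nu(x)\nu(y)\,dy\,dx-\int_{B_j}\nabla\nu.$$

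The last term is $O(\varepsilon^4)$ by the divergence theorem. By Lemma 1, $|\nabla_xG|\le C/|x-y|$ for $x\in B_j$. So the points $y\notin\bigcup_iB_i$ contribute $O(\varepsilon^4)$ to the double integral.

On $B_j\times B_j$, the singular part $-8(x-y)/|x-y|^2$ of $\nabla_xG$ is antisymmetric, so its contribution is exactly zero. All remaining kernels are uniformly continuous, and $\nu$ concentrates unit mass at each $\xi_i$. Therefore, uniformly on $\mathcal O$,

$$\frac12\nabla_{\xi_j}\Phi_\rho=\nabla\log k(\xi_j)+\nabla_xH(\xi_j,\xi_j)+\sum_{i\ne j}\nabla_xG(\xi_j,\xi_i)+o(1)=\frac12\nabla_{\xi_j}F+o(1).$$

On each component of $\mathcal O$, add a constant to $\Phi_\rho$ so that it agrees with $F$ at a fixed point. Then $\Phi_\rho\to F$ in $C^1_{\rm loc}(\mathcal O)$. This proves Proposition B and completes the proof of Theorem 1. ∎

## 5. Complement: the local min–max theorem

Proposition B also gives Theorem 2 of [7]. Put $\varphi=-F$, with $\varphi=-\infty$ when two points coincide.

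**Theorem 2.** *Let $0\le k\in C^1(\overline\Omega)$, and let $V\Subset\Omega$ be open with smooth boundary and $\inf_Vk>0$. Assume the following.*

- **(P1)** *There are closed sets $P_0\subset P\subset V^m$ with $\sup_{P_0}\varphi<c_0:=\inf_\gamma\sup_P\varphi\circ\gamma$. Here $\gamma$ ranges over the continuous maps $P\to\overline V^m$ that fix $P_0$ pointwise.*
- **(P2)** *For each $\xi\in\partial(V^m)$ with $\varphi(\xi)=c_0$ there is an $i$ such that either $\xi_i\in V$ and $\nabla_{\xi_i}\varphi\ne0$, or $\xi_i\in\partial V$ and $\nabla_{\xi_i}\varphi$ has a nonzero component tangent to $\partial V$.*

*Then for small $\rho$ there are solutions of (1) satisfying (2), with $\xi^\rho\in V^m$, $\varphi(\xi^\rho)\to c_0$ and $\nabla\varphi(\xi^\rho)\to0$.*

*Proof.* The sets $A_s=\{\xi\in\overline V^m:|\varphi-c_0|\le s\}$ are compact in $\mathcal C$. Apply Proposition B with $\mathcal O\supset A_1$, and put $\psi=-\Phi_\rho$. It suffices to show, for each small $\alpha>0$, that $\psi$ has a critical point in $A_{4\alpha}\cap V^m$ for all small $\rho$. One then lets $\alpha\to0$ slowly as $\rho\to0$.

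Call a smooth vector field *admissible* if, for each $i$, its $i$-th component is tangent to $\partial V$ whenever $\xi_i\in\partial V$. Such fields can be patched by partitions of unity, and their flows preserve $\overline V^m$.

Take $\alpha$ small and then $\rho$ small. Then $\sup_{P_0}\varphi<c_0-4\alpha$, and $|\psi-\varphi|<\alpha$ on $A_{4\alpha}$. By (P2) and compactness, at each point of $A_{4\alpha}\cap\partial(V^m)$ some admissible field satisfies $X\cdot\nabla\psi<0$.

Suppose that $\psi$ has no critical point in $A_{4\alpha}\cap V^m$. Patching gives an admissible field with $X\cdot\nabla\psi\le-1$ on $A_{4\alpha}$. Multiply it by a nonnegative cutoff that equals $1$ on $A_{3\alpha}$ and has compact support in $\{\xi\in\mathcal O:|\varphi-c_0|<4\alpha\}$.

The resulting flow on $\overline V^m$ fixes $P_0$. Since $\psi$ does not increase along it, $\varphi$ never rises by as much as $2\alpha$. No trajectory stays in $A_{3\alpha}$ for time $8\alpha$. So a trajectory starting in $\{\varphi\le c_0+\alpha\}$ reaches $\{\varphi<c_0-3\alpha\}$ by time $8\alpha$, and afterwards stays in $\{\varphi<c_0-\alpha\}$. Composing a nearly optimal $\gamma$ with the time-$8\alpha$ map contradicts the definition of $c_0$. ∎

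## References

1. S. Baraket, M. Dammak, T. Ouni, F. Pacard, *Singular limits for a 4-dimensional semilinear elliptic problem with exponential nonlinearity*, Ann. Inst. H. Poincaré Anal. Non Linéaire 24 (2007), 875–895.
2. T. Bartsch, A. Pistoia, *Critical points of the N-vortex Hamiltonian in bounded planar domains and steady state solutions of the incompressible Euler equations*, arXiv:1408.1748.
3. W. Beckner, *Sharp Sobolev inequalities on the sphere and the Moser–Trudinger inequality*, Ann. of Math. 138 (1993), 213–242.
4. E. Caglioti, P.-L. Lions, C. Marchioro, M. Pulvirenti, *A special class of stationary flows for two-dimensional Euler equations: a statistical mechanics description*, Comm. Math. Phys. 143 (1992), 501–525.
5. E. Carlen, M. Loss, *Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$*, Geom. Funct. Anal. 2 (1992), 90–104.
6. J. Chen, W. Chen, S. Deng, *Multi-bubble solutions for an exponential biharmonic Neumann problem in dimension four*, arXiv:2611.20727.
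7. M. Clapp, C. Muñoz, M. Musso, *Singular limits for the bi-Laplacian operator with exponential nonlinearity in $\mathbb R^4$*, Ann. Inst. H. Poincaré Anal. Non Linéaire 25 (2008), 1015–1041; arXiv:0709.2878.
8. M. del Pino, M. Kowalczyk, M. Musso, *Singular limits in Liouville-type equations*, Calc. Var. Partial Differential Equations 24 (2005), 47–81.
9. P. Esposito, M. Grossi, A. Pistoia, *On the existence of blowing-up solutions for a mean field equation*, Ann. Inst. H. Poincaré Anal. Non Linéaire 22 (2005), 227–257.
10. A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.
11. C. Kuhl, *Equilibria for the N-vortex-problem in a general bounded domain*, arXiv:1502.06225.
12. F. Morlando, *Singular limits in higher order Liouville-type equations*, arXiv:1504.00170.
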